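\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\ep{\varepsilon}
\def\ii{\mathrm i}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{Parabolic-elliptic chemotaxis model with logistic source on bounded domains. The sharp threshold for uniqueness and stability of strictly positive entire solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the chemotaxis system
$$
\partial_tu=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),\qquad 0=\Delta v-\lambda v+\mu u
$$
with positive constant coefficients and Neumann conditions on smooth bounded domains of $\R^N$. Tello and Winkler proved in 2007 that the positive constant state attracts all positive solutions if $b>2\chi\mu$, whereas it is linearly stable as soon as $b\ge\chi\mu$. We show that the factor $2$ is sharp in every dimension $N\ge2$: the constant state is globally asymptotically stable for all $a>0$ and all domains if and only if $b\ge2\chi\mu$. For $\chi\mu\le b<2\chi\mu$ and large $a$, we construct a domain and an open set of initial functions whose solutions oscillate forever. At every time their minimum is as close to $0$, and their maximum as close to $a/(b-\chi\mu)$, as we wish. On this domain there are uncountably many strictly positive entire solutions.
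\end{abstract}

\section{Introduction and statement of the main results}

Many cells move toward higher concentrations of a chemical that they secrete themselves. If the chemical diffuses fast and the population grows logistically, the model of Keller and Segel \cite{KS} takes the form
\begin{equation}\label{P}
\begin{cases}
\partial_tu=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),& x\in\Omega,\\
0=\Delta v-\lambda v+\mu u,& x\in\Omega,\\
\partial_\nu u=\partial_\nu v=0,& x\in\partial\Omega.
\end{cases}
\end{equation}
Here $u$ is the cell density, $v$ is the concentration of the chemical, and $\chi,\lambda,\mu,a,b$ are positive constants. A basic question is how large the damping $b$ must be for all populations to settle at the constant state $(\frac ab,\frac{\mu a}{\lambda b})$.

Tello and Winkler \cite{TW} showed by comparison with a pair of ODEs that $b>2\chi\mu$ is enough. The same factor $2$ appears for nonlinear variants of the model \cite{CT,GST,X,CRS} and on $\R^N$ \cite{SS1}. When $a$ and $b$ depend on space and time, strictly positive entire solutions take the place of the constant state \cite{IS,SS2}. Salako and Shen \cite[Theorem 1.5]{SS2} proved that on $\R^N$ such a solution is unique and exponentially stable for $\chi<\chi_0$. They obtained $\chi_0=\inf b/(2\mu)$ when the source is space homogeneous or $a/b$ is constant, and noted that the result carries over to bounded domains \cite[Remark 1.3(ii)]{SS2}.

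Linearization suggests a different threshold. The eigenvalues at the constant state are
\begin{equation}\label{eig}
-\sigma_k-a+\frac{a\chi\mu}{b}\,\frac{\sigma_k}{\sigma_k+\lambda},
\end{equation}
where $\sigma_k$ are the Neumann eigenvalues of $-\Delta$. They are negative for all $a$ and $\Omega$ if $b\ge\chi\mu$. Patterns bifurcating from the constant state \cite{TW,KOST} therefore require $b<\chi\mu$, as does the large transient growth found in \cite{W}. To our knowledge it was not known whether global stability can fail for $\chi\mu\le b<2\chi\mu$. We prove that it can fail throughout this range.

\subsection{Notations and standing assumptions}

A \emph{domain} is a bounded connected open subset of $\R^N$ with smooth boundary. A \emph{strictly positive entire solution} is a classical solution on $\overline\Omega\times\R$ with $0<\inf u\le\sup u<\infty$. The constant state is \emph{globally asymptotically stable} if it is Lyapunov stable in $C(\overline\Omega)$ and attracts every solution with nonnegative initial function $u_0\in C(\overline\Omega)\setminus\{0\}$. We write $z_+=\max\{z,0\}$, and $x\wedge y=x_1y_2-x_2y_1$ for $x,y\in\R^2$. The letters $c,C$ denote positive constants that may change from line to line.

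\subsection{Results established earlier}

The following is proved in \cite{TW} for $\lambda=\mu=1$; see also \cite{X}. The general case follows by scaling.

\begin{tm}[Tello and Winkler]\label{known}
Let $u_0\in C(\overline\Omega)\setminus\{0\}$ be nonnegative. If $b>\frac{N-2}N\chi\mu$, then \eqref{P} has a unique global classical solution with $u(\cdot,0)=u_0$, and this solution is bounded. If $b>2\chi\mu$, it converges uniformly to the constant state.
\end{tm}

An entropy argument gives convergence of bounded solutions also when
\begin{equation}\label{entropy}
a\chi^2\mu^2<16\lambda b^2;
\end{equation}
see \cite{HZ,X}. These two sufficient conditions are the ones recovered for \eqref{P} in the recent work \cite{CRS}.

\subsection{Main results}

\begin{tm}[Persistent oscillation and non-uniqueness]\label{main}
Let $N\ge2$ and $\chi\mu\le b<2\chi\mu$. Let $\underline M>0$ and $\overline M<b/(b-\chi\mu)$, where the last quotient is $+\infty$ if $b=\chi\mu$. There is $a_0>0$ such that for every $a\ge a_0$ there is a domain $\Omega\subset\R^N$ with the following properties.
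\begin{description}
\item[(i)] There are $c>0$ and a nonempty open set of strictly positive functions in $C(\overline\Omega)$ whose solutions satisfy, for all $t\ge0$,
\begin{equation}\label{concl}
\min_{\overline\Omega}u(\cdot,t)\le\underline M\frac ab,\qquad
\max_{\overline\Omega}u(\cdot,t)\ge\overline M\frac ab,\qquad
\max_{0\le s\le1/a}\|u(\cdot,t+s)-u(\cdot,t)\|_\infty\ge c.
\end{equation}
In particular, these solutions converge to no steady state.
\item[(ii)] There is a strictly positive entire solution satisfying \eqref{concl} for all $t\in\R$. Its time translates form an uncountable family of strictly positive entire solutions.
\end{description}
\end{tm}

\begin{tm}[The sharp threshold]\label{sharp}
Let $N\ge2$ and $\chi,\lambda,\mu,b>0$. The following are equivalent.
\begin{description}
\item[(a)] $b\ge2\chi\mu$.
\item[(b)] For every $a>0$ and every domain $\Omega\subset\R^N$, the constant state is globally asymptotically stable.
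\end{description}
If $b\ge\chi\mu$, they are also equivalent to
\begin{description}
\item[(c)] For every $a>0$ and every domain $\Omega\subset\R^N$, \eqref{P} has only one strictly positive entire solution.
\end{description}
\end{tm}

\begin{rk}
(i) On bounded domains, the thresholds of \cite{TW} and \cite{SS2} are thus optimal except for the endpoint, even for constant coefficients. The oscillating solutions coexist with a linearly stable constant state.

(ii) For $b>\chi\mu$, the comparison principle gives $\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty\le a/(b-\chi\mu)$. By \eqref{concl}, the trivial bounds $0$ and $a/(b-\chi\mu)$ are the best ones valid on all domains and for all $a$, however little $b$ falls below $2\chi\mu$.

(iii) By \eqref{entropy}, some lower bound on $a$ is necessary. The domain must also vary as $b\uparrow2\chi\mu$; see Remark \ref{last}. Our domains consist of many chambers joined by thin channels. The construction says nothing about $N=1$, convex domains, or $\R^N$.
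\end{rk}

The mechanism can be read from the expanded equation
$$
u_t=\Delta u-\chi\nabla v\cdot\nabla u+u\big(a-\chi\lambda v-(b-\chi\mu)u\big).
$$
Cells kept where $v\approx0$ approach the density $a/(b-\chi\mu)$. The signal level in equilibrium with this density makes $a-\chi\lambda v$ negative exactly when $b<2\chi\mu$. Such a signal empties a region, and empty regions in turn keep $v$ near $0$. This loop is the worst case allowed by the comparison argument, and we realize it with arbitrarily small loss. The difficulty is that the drift always points toward larger $v$. A maximum of $v$ cannot be flushed quickly with dense population, and emptiness is not carried toward small $v$. We overcome both obstacles with a signal that rotates around rings of chambers, so that its extrema never stay in one place.

The use of thin channels to create new dynamics goes back to Matano \cite{Ma}, and the reduction of reaction-diffusion systems on such domains to ODEs to Hale and Vegas \cite{HV} and Morita and Jimbo \cite{MJ}. Our limiting channel flux is that of Scharfetter and Gummel \cite{SG}; see also \cite{ScS}. The oscillator in Lemma \ref{osc} uses the familiar limit cycle of a piecewise linear system with two zones \cite{FPRT}. We prove the versions of these facts that we need.

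Section 2 introduces the limiting ODEs on networks. Section 3 builds the loop in an idealized network, with one-way couplings and an external empty region. Section 4 removes both idealizations and makes the network planar. Section 5 passes to domains and proves the theorems.

\section{Preliminary lemmas}

Put $\kappa=\chi\mu/b$ and $d=\lambda/a$, and let $\ep>0$. Measure $u$, $v$, $t$ and $x$ in the units $\frac ab$, $\frac{\mu a}{\lambda b}$, $\frac1a$ and $\sqrt{\ep/\lambda}$. Then \eqref{P} on $\Omega=\sqrt{\ep/\lambda}\,D$ becomes the Neumann problem for
\begin{equation}\label{Pe}
u_t=\ep^{-1}\nabla\cdot(d\nabla u-\kappa u\nabla v)+u(1-u),\qquad \ep^{-1}\Delta v=v-u\qquad\text{in }D.
\end{equation}
Until the proof of Theorem \ref{sharp} we assume $\frac12<\kappa\le1$. Increasing $\overline M$ if necessary, we may then suppose that
\begin{equation}\label{M}
\frac1\kappa<\overline M<1+\kappa+\kappa^2+\cdots.
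\end{equation}
This is the only use of the hypothesis $b<2\chi\mu$.

A \emph{network} consists of a finite set $I$ of nodes and rates $r_{ij}\ge0$ for $i\in I$, $j\in I\cup\{\circ\}$, $j\neq i$. The extra index $\circ$ is the \emph{ground}, with $u_\circ=v_\circ=0$. Node $i$ is \emph{grounded} if $r_{i\circ}>0$, and $j$ is a \emph{parent} of $i$ if $r_{ij}>0$. Two nodes $i,j\in I$ are adjacent in the \emph{graph} of the network if $r_{ij}+r_{ji}>0$. Each node has a \emph{density} $u_i\ge0$ and a \emph{potential} $v_i$, governed by
\begin{align}
v_i-u_i&=\sum_jr_{ij}(v_j-v_i),\label{V}\\
\dot u_i&=\kappa\sum_jr_{ij}(v_i-v_j)_+(u_j-u_i)+u_i\big(1-\kappa v_i-(1-\kappa)u_i\big).\label{U}
\end{align}
By the maximum principle, \eqref{V} determines $v$ as a linear function of $u$. This map preserves nonnegativity and does not increase the maximum norm. Thus \eqref{U} is a locally Lipschitz ODE $\dot u=F(u)$, and $[0,\infty)^I$ is positively invariant. The \emph{inflow rate} of node $i$ is
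$$
\Lambda_i=\kappa\sum_jr_{ij}(v_i-v_j)_+.
$$

An \emph{attractor} is a nonempty compact invariant set that uniformly attracts one of its neighborhoods, taken relative to $[0,\infty)^I$. We use two standard facts \cite{Co}. An attractor has arbitrarily small compact positively invariant neighborhoods. Conversely, if the largest invariant subset of a nonempty compact positively invariant set lies in its interior, then that subset is an attractor. A \emph{$\sigma$-solution} is a $C^1$ curve in $[0,\infty)^I$ with $|\dot u-F(u)|\le\sigma$. The first lemma holds for any locally Lipschitz $F$.

\begin{lem}\label{track}
Let $\A$ be an attractor and $\delta>0$. There is $\sigma>0$ such that every $\sigma$-solution starting within $\sigma$ of $\A$ is, on each time interval of length at most $1$, within $\delta$ of some solution in $\A$.
\end{lem}

\begin{proof}
By Gronwall's inequality it suffices to keep the curve within a given small distance $\delta_1$ of $\A$. Choose $\delta_2,T>0$ such that true solutions starting within $\delta_2$ of $\A$ stay within $\delta_1/2$, and are within $\delta_2/2$ at time $T$. For small $\sigma$, a $\sigma$-solution starting within $\delta_2$ then stays within $\delta_1$ on $[0,T]$ and is within $\delta_2$ at time $T$. Now iterate.
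\end{proof}

We shall enlarge networks by adding one node at a time, leaving the equations of the old nodes unchanged. Let $\A$ be an attractor of the old network, and let $u,v,\Lambda,r_j$ refer to the new node. A compact interval $J\subset[0,\infty)$ is \emph{admissible} if, over $\A$, we have $\dot u<0$ at its right endpoint, and $\dot u>0$ at its left endpoint unless that endpoint is $0$.

\begin{lem}\label{add}
\begin{description}
\item[(i)] If $J$ is admissible, every solution in $\A$ extends to an entire solution with $u(t)\in J$ for all $t$. All these extensions together form an attractor of the enlarged network. We call the new node \emph{determined} if the extension is always unique.
\item[(ii)] If the parents have densities at most $U$ on $\A$, then $[0,U+2]$ is admissible.
\item[(iii)] If on the new attractor all densities are at most $B$ and $\int_t^{t+1}\Lambda\ge B+2$ for all $t$, then the node is determined.
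\end{description}
\end{lem}

\begin{proof}
(i) Extensions are obtained as limits of solutions started in $J$ at times tending to $-\infty$. If $W$ is a small compact positively invariant neighborhood of $\A$, then $W\times J$ is positively invariant. Its largest invariant subset lies over $\A$ and avoids the nonzero endpoints of $J$, so it is an attractor.

(ii) By \eqref{V}, $\Lambda\ge\kappa(u-v)$. Hence for $u\ge U$,
$$
\dot u\le\kappa(u-v)(U-u)+u(1-u)+\kappa u(u-v)\le u(1+U-u).
$$

(iii) Let $w$ be the difference of two extensions. Their potentials differ by $w/(1+\sum_jr_j)$, which has the sign of $w$. Subtracting the equations gives $\frac d{dt}|w|\le(B+1-\Lambda)|w|$. Since $w$ is bounded on $\R$, it vanishes.
\end{proof}

\section{Construction of an oscillating network}

A \emph{reservoir} of potential $W\in(0,1]$ is a node with rate $1/W-1$ to the ground and no other parent. It satisfies $v=Wu$ and $\dot u=u(1-u)$, so it relaxes to $(u,v)=(1,W)$.

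\begin{lem}\label{osc}
There is $\omega>0$ with the following property. For every $\delta>0$ there is a network whose graph is a tree, made of two nodes $1,2$ with $r_{12}=r_{21}=1$ and four reservoirs, which has an attractor on which
\begin{equation}\label{zeta}
v_1=\tfrac12+\Re\zeta,\qquad 0<|\zeta|\le\delta,\qquad|\dot\zeta-\ii\omega\zeta|\le\delta|\zeta|.
\end{equation}
Here $\zeta$ is a complex valued affine function of $(v_1,v_2)$. All potentials are positive on this attractor.
\end{lem}

\begin{proof}
The reservoirs relax independently of nodes $1,2$. By Lemma \ref{track} it suffices to find an attractor of the planar system in which their densities equal $1$.

\emph{Step 1. A linear center.} For small $s>0$ and $\alpha\in(0,1]$, put
\begin{gather*}
g_2=\frac2\kappa\big(1-(1-\kappa)s\big)-1,\qquad g_1=g_2+\frac{2\alpha}\kappa,\qquad\gamma=\frac{s\alpha}{\kappa(1-s)},\\
\rho_1=g_1+1-2s+2\gamma,\qquad\rho_2=g_2+1-2s.
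\end{gather*}
Give node $i$ the rate $g_i$ to the ground and the rate $\rho_i$ to its own reservoir of potential $1$. Give node $1$ also the rate $1$ to a reservoir of potential $\frac12-\gamma$. Substitution shows that $u_1=u_2=s$, $v_1=v_2=\frac12$ is an equilibrium. The vector $h=(v_1-\frac12,v_2-\frac12)$ equals $K(u_1-s,u_2-s)$, where
$$
K^{-1}=\begin{pmatrix}3+g_1+\rho_1&-1\\-1&2+g_2+\rho_2\end{pmatrix}.
$$
The entries of $K$ lie in $[c,\frac12]$, uniformly in $s$ and $\alpha$. The exchange terms between nodes $1$ and $2$ in \eqref{U} are $O(|h|^2)$. Hence for $|h|<\gamma$,
\begin{align*}
\dot u_1&=\kappa(h_1+\gamma)(1-u_1)+u_1\big(1-\kappa(1+g_1)v_1-(1-\kappa)u_1\big)+O(|h|^2),\\
\dot u_2&=u_2\big(1-\kappa(1+g_2)v_2-(1-\kappa)u_2\big)+O(|h|^2).
\end{align*}
The Jacobian at the equilibrium is
$$
\mathcal J=\begin{pmatrix}\kappa K_{11}-\alpha+O(s)&\kappa K_{12}+O(s)\\-s\kappa(1+g_2)K_{21}&O(s)\end{pmatrix}.
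$$
Fix $s$ small. The trace is positive for $\alpha$ near $0$ and negative for $\alpha=1$. Let $\alpha_*$ be its first zero. There $\det\mathcal J=-\mathcal J_{22}^2-\mathcal J_{12}\mathcal J_{21}\ge cs-Cs^2>0$. So the value $A_*$ of $A=K\mathcal JK^{-1}$ at $\alpha_*$ has eigenvalues $\pm\ii\omega$ with $\omega>0$, and $|z\wedge A_*z|\ge c|z|^2$ on $\R^2$.

\emph{Step 2. Damping on one side.} Let $0<\theta<\frac12$ and $0<\xi<\gamma$. Replace the reservoir of potential $\frac12-\gamma$ by two reservoirs of potentials $\frac12-\xi$ and $\frac12-\gamma'$, with rates $\theta$ and $1-\theta$, where $\theta\xi+(1-\theta)\gamma'=\gamma$. This leaves \eqref{V} unchanged. For $|h|<\gamma$ it adds $\kappa\theta(1-u_1)(-h_1-\xi)_+$ to $\dot u_1$. Thus $z=h/\xi$ satisfies
\begin{equation}\label{pl}
\dot z=Az+\theta(-z_1-1)_+\,p+O(\xi|z|^2),\qquad p=\kappa(1-s)(K_{11},K_{21}).
\end{equation}
Let $A^-z=Az-\theta z_1p$. Take $\theta$ small, and then $\alpha<\alpha_*$ close to $\alpha_*$. Since $\operatorname{tr}A^-=\operatorname{tr}A-\theta p_1$, the eigenvalues $\nu\pm\ii\omega^+$ of $A$ and $\nu^-\pm\ii\omega^-$ of $A^-$ satisfy $\nu>0$ and $\nu/\omega^++\nu^-/\omega^-<0$.

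First omit the error term in \eqref{pl}. As $(-z_1-1)_+\le|z|$, all nonzero orbits rotate about the origin with angular speed bounded below. Let $\Pi$ be the return map of the ray $\{(0,y):y>0\}$. Then
$$
\frac{\Pi(y)}y=e^{2\pi\nu/\omega^+}>1\quad\text{for small }y,\qquad
\lim_{y\to\infty}\frac{\Pi(y)}y=e^{\pi(\nu/\omega^++\nu^-/\omega^-)}<1.
$$
Being increasing, $\Pi$ maps some compact interval of $(0,\infty)$ into its interior. This persists for \eqref{pl} when $\xi$ is small, and gives an attractor inside an annulus $c\le|z|\le C$ independent of $\xi$. On it,
$$
0<|h|\le C\xi,\qquad|\dot h-A_*h|\le\big(|A-A_*|+\theta|p|+C\xi\big)|h|.
$$
Since $A_*^2=-\omega^2\,\mathrm{Id}$, the function $\zeta=h_1-\ii(A_*h)_1/\omega$ satisfies \eqref{zeta} when $\theta$, $\alpha_*-\alpha$ and $\xi$ are chosen small in this order.
\end{proof}

Next we add a grounded node $G$ with parent $1$. The oscillator and $G$ form the \emph{front part} of the network. All later nodes form the \emph{rear part}. They will be ungrounded and determined, and their parents will be $G$ or earlier rear nodes. These restrictions serve to make the network planar in Section 4.

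\begin{lem}\label{supply}
For suitable $\delta$ one can add $G$ and rear nodes $E,X_1,X_2,Y_1,\dots,Y_m=Y$ so that the following hold on the attractor.
\begin{description}
\item[(i)] $v_E=1$, $\ 0<v_G\le\frac1{10}$, $\ v_Y\le\frac1{10}$, $\ v_{X_1},v_{X_2}\ge\frac13$, and $M:=u_Y>\overline M$.
\item[(ii)] There are constants $v_1^*,v_2^*\in(\frac13,1)$ such that the vector $H$ with components
$H_l=v_{X_l}-v_l^*-(1-v_l^*)v_G$ satisfies $H\wedge\dot H\ne0$.
\end{description}
\end{lem}

\begin{proof}
Let $\delta<\frac18$. Give $G$ the rate $1$ to node $1$ and a large rate $g$ to the ground. Then
\begin{equation}\label{G}
v_G=\frac{u_G+v_1}{2+g},\qquad\dot u_G=u_G(1-\kappa v_1+\kappa v_G-u_G),
\end{equation}
and $[\frac14,1]$ is admissible. Both $v_G$ and $\dot v_G$ are $O(1/g)$. Let $E$ be a reservoir of potential $1$, with interval $[\frac12,2]$.

Consider a node with rate $r$ to a single parent of density $U>0$ and potential $W<1$. For $u\ge1$ it satisfies
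\begin{equation}\label{single}
v=\frac{u+rW}{1+r},\qquad\frac{\dot u}u=1+\frac{\kappa r}{1+r}U\Big(1-\frac Wu\Big)-u.
\end{equation}
The interval $[1,\max U+2]$ is admissible. If $UW\le\frac12$, the last expression has $u$-derivative at most $-\frac12$, so the node is determined.

(i) For $l=1,2$, let $X_l$ have the single parent $G$, with rate $l$. By \eqref{M}, fix $m$ with $1+\kappa+\dots+\kappa^{m-1}>\overline M$. Put $Y_0=G$, and let $Y_l$ have the single parent $Y_{l-1}$, with rate $g$. The densities are bounded independently of $g$, so $v_{Y_l}=O(1/g)$. Evaluating \eqref{single} where $u_{Y_l}$ is minimal on the attractor gives
$$
\min u_{Y_l}\ge1+\kappa\min u_{Y_{l-1}}-O(1/g).
$$
This proves (i) for large $g$.

(ii) Take also $g\ge1/(\delta\min|\zeta|)$. Write $y\simeq\beta$ if $y=\Re(\beta\zeta)+O(\delta|\zeta|)$, with a constant independent of $\delta$ and $g$. Suppose that $u\ge\frac14$ is a bounded entire solution of $\dot u=u(p(t)-u)$, where $p-p_*\simeq\beta$ for a constant $p_*>0$. We claim that
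\begin{equation}\label{filter}
u-p_*\simeq\beta',\qquad\dot u\simeq\ii\omega\beta',\qquad\text{where }\beta'=\frac{p_*\beta}{p_*+\ii\omega}.
\end{equation}
Indeed, $\inf p\le u\le\sup p$, so $u-p_*=O(\delta)$. Since $\ii\omega\beta'=p_*(\beta-\beta')$, the function $y=u-p_*-\Re(\beta'\zeta)$ satisfies $\dot y=-uy+O(\delta|\zeta|)$. By \eqref{zeta}, $|\zeta(t')|\le e^{\delta|t-t'|}|\zeta(t)|$. Integrating from $-\infty$ gives $|y|+|\dot y|=O(\delta|\zeta|)$, which is the claim.

Put $u^*=1-\frac\kappa2$, $u_l^*=1+\frac{\kappa l}{1+l}u^*$ and $v_l^*=u_l^*/(1+l)$. Apply \eqref{filter} to \eqref{G}, and then to \eqref{single} for $X_l$. We obtain
$$
H_l\simeq\beta_l,\qquad\dot H_l\simeq\ii\omega\beta_l,\qquad
\beta_l=-\frac{\kappa^2l}{(1+l)^2}\,\frac{u^*}{u^*+\ii\omega}\,\frac{u_l^*}{u_l^*+\ii\omega}.
$$
Hence $H\wedge\dot H=\big(\omega\Im(\beta_1\overline{\beta_2})+O(\delta)\big)|\zeta|^2$. As $u_1^*\ne u_2^*$, the ratio $\beta_1/\beta_2$ is not real. So (ii) holds for small $\delta$.
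\end{proof}

Fix this network. By compactness, along solutions in its attractor,
\begin{equation}\label{rot}
H=|H|(\cos\vartheta,\sin\vartheta),\qquad|H|\ge c,\qquad c\le|\dot\vartheta|\le C,\qquad|\dot M|\le C.
\end{equation}
Let $w_0>0$ be the least potential of a grounded node on the attractor. The next lemma is the heart of the construction. It uses the rotation of $H$ to raise the potential above $1/\kappa$, where nodes become empty, and then to pass from these nodes to an empty node of potential below $w_0$.

\begin{lem}\label{ring}
One can add further rear nodes, among them a set $Z$ with a distinguished node $S\in Z$, so that along all solutions in the attractor
\begin{gather}
v_S<w_0/4,\qquad v_i<v_j\ \text{ whenever $i\in Z$ is adjacent to $j\notin Z$},\label{Z1}\\
u_i=0\quad\text{and}\quad\int_t^{t+1}(1-\kappa v_i-\Lambda_i)\le-c<0\qquad(i\in Z,\ t\in\R).\label{Z2}
\end{gather}
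\end{lem}

\begin{proof}
Let $B_0$ bound the densities on the present attractor, and put $B=B_0+5$. Fix positive integers $T_1,T_2$ with
\begin{equation}\label{T}
(1-e^{-T_1})\min M>\overline M,\qquad Be^{-T_2}<w_0/4.
\end{equation}
We choose a large integer $n$, and then a large $R$. The constants $c,C$ in this proof do not depend on $n$, $R$, or the indices $k,j$. Put
$$
k_1=T_1n^2,\qquad k_2=(T_1+T_2)n^2,\qquad q=\frac{n^2}{1+n^2},\qquad\eta=n^{-1/3}.
$$

\emph{Step 1. The nodes.} For $j\in\Z/n\Z$ we add nodes $(k,j)$, $0\le k\le k_2$, and $(k,j)'$, $0\le k\le k_1$. For $k>k_1$, the symbol $(k,j)'$ means $(k,j)$. Let $e_j=(e_{j1},e_{j2})=(\cos\frac{2\pi j}n,\sin\frac{2\pi j}n)$.
\begin{itemize}
\item[(a)] $(0,j)$ has rate $\frac R4(1+e_{jl})$ to $X_l$ for $l=1,2$, rate $\frac R4\sum_l(1-e_{jl})v_l^*$ to $E$, and rate $\frac R4\sum_l(1-e_{jl})(1-v_l^*)$ to $G$.
\item[(b)] For $k<k_1$, $(k,j)'$ has rate $R^2$ to $(k,j)$ and rate $R$ to $Y$.
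\item[(c)] $(k_1,j)'$ has the single parent $(k_1,j)$, with rate $R$.
\item[(d)] $(k+1,j)$ has rate $n^2/2$ to each of $(k,j)'$ and $(k,j+1)'$.
\end{itemize}
We use the interval $[0,B_0+3]$ in (a) and (d), $[0,B]$ in (b), and $[0,\frac12]$ in (c). Thus all densities and potentials are at most $B$. Admissibility in (c) is checked in Step 5. In the other cases it follows from Lemma \ref{add}(ii), since the primed nodes will be seen to have densities at most $B_0+1$. Write $\bu_k,\bv_k,\bu_k',\bv_k'$ for the densities and potentials on level $k$, as functions of $j$.

The rates in (a) add up to $R$. By \eqref{V} and Lemma \ref{supply},
\begin{equation}\label{lev0}
\bv_0(j)=\bar v(t)+\tfrac14H\cdot e_j+O(1/R),\qquad\bv_0\ge\tfrac13-O(1/R),
\end{equation}
where $\bar v$ does not depend on $j$. The rate to $G$ is at least $cR$. Hence $\Lambda\ge cR$, and these nodes are determined by Lemma \ref{add}(iii).

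Consider a node of type (b), and suppose that $\bv_k\ge\frac14$. Its potential $v$ satisfies
$$
(1+R+R^2)\big(v-\bv_k(j)\big)=u-\bv_k(j)-R\big(\bv_k(j)-v_Y\big)<0.
$$
So $v=\bv_k(j)+O(1/R)$, and the node receives inflow only from $Y$, at a rate $\Lambda\ge cR$. It is determined, and $\dot u=\Lambda(M-u)+O(1)$ gives $u=M+O(1/R)$. We take $R$ so large that the errors in \eqref{lev0} are at most $n^{-5}$ and
\begin{equation}\label{buf}
|\bv_k'-\bv_k|\le n^{-5}\quad(k\le k_1),\qquad|\bu_k'-M|\le n^{-5}\quad(k<k_1).
\end{equation}

\emph{Step 2. A discrete heat equation.} For $w:\Z/n\Z\to\R$ put
$$
Pw(j)=\frac{w(j)+w(j+1)}2,\qquad\nabla_nw(j)=n\big(w(j+1)-w(j)\big),\qquad\|w\|^2=\frac1n\sum_jw(j)^2.
$$
For the nodes (d), equation \eqref{V} reads $\bv_{k+1}=qP\bv_k'+(1-q)\bu_{k+1}$. As long as \eqref{buf} holds, both $\bv_k$ and $\bv_k'$ are therefore equal to
\begin{equation}\label{duh}
q^kP^k\bv_0+(1-q)\sum_{l=1}^kq^{k-l}P^{k-l}\bu_l+O(n^{-3}).
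\end{equation}
On the Fourier mode $e^{2\pi\ii j\ell/n}$ with $|\ell|\le n/2$, the operator $\nabla_nP^k$ has a multiplier of modulus
$$
2n|\sin(\pi\ell/n)|\cos^k(\pi\ell/n)\le2\pi|\ell|\,e^{-k\pi^2\ell^2/(2n^2)}.
$$
The Cauchy--Schwarz inequality and Parseval's identity give
\begin{equation}\label{smooth}
\max_j|\nabla_nP^kw(j)|\le C\Big(\frac{n^2}{k+1}\Big)^{3/4}\|w\|,\qquad\text{and}\qquad(1-q)\sum_{k=0}^{k_2}\Big(\frac{n^2}{k+1}\Big)^{3/4}\le C.
\end{equation}
We prove by induction on the level that, at all times,
\begin{equation}\label{ind}
\|\bu_l-M\|\le\eta\ \text{ and }\ \bv_l\ge\tfrac14\quad(1\le l\le k_1),\qquad\bu_l=0\quad(k_1<l\le k_2).
\end{equation}

\emph{Step 3. The inflow rate is large most of the time.} Suppose that \eqref{ind} holds for $l\le k$. Put
$$
s_j(t)=\big|\sin\big((2j+k+1)\pi/n-\vartheta(t)\big)\big|.
$$
Then $|\nabla_nP^k(H\cdot e_j)|=2n\sin(\pi/n)\cos^k(\pi/n)\,|H|\,s_j$, and $q^k\cos^k(\pi/n)\ge c$ for $k\le k_2$. Apply $\nabla_n$ to \eqref{duh}. It annihilates $\bar v$ and $M$, which do not depend on $j$. By \eqref{rot}, \eqref{lev0} and \eqref{smooth},
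$$
|\nabla_n\bv_k'(j)|\ge cs_j-C\eta.
$$
The potential $v$ of the node $(k+1,j)$ satisfies $v-P\bv_k'(j)=(u-v)/n^2$. Counting only the inflow from the parent of lower potential, we get
$$
\Lambda\ge\frac{\kappa n}4|\nabla_n\bv_k'(j)|-C\ge n(cs_j-C\eta).
$$
Since $n\eta=\eta^{-2}$, there is $C_1$ such that
\begin{equation}\label{flush}
\Lambda\ge\eta^{-2}\quad\text{whenever }s_j\ge C_1\eta.
\end{equation}
By \eqref{rot}, the other times have measure at most $C\eta$ in any unit interval. Thus $\int_t^{t+1}\Lambda\ge\frac12\eta^{-2}$, and the node is determined.

\emph{Step 4. Raising the potential.} Let $k<k_1$ and $y_j=\bu_{k+1}(j)-M$. By \eqref{buf}, \eqref{rot} and $\Lambda\le Cn^2$,
$$
\tfrac d{dt}|y_j|\le-\Lambda|y_j|+C.
$$
If $s_j(t)\ge2C_1\eta$, then \eqref{flush} applies on $[t-c\eta,t]$, and
$$
|y_j(t)|\le Ce^{-c/\eta}+C\eta^2\le C\eta^2.
$$
Since $|\dot\vartheta|\ge c$, every time is preceded within $C\eta$ by a time of this kind. Hence $|y_j|\le C\eta$ always. At any given time, at most $Cn\eta$ indices satisfy $s_j<2C_1\eta$. Therefore, for large $n$,
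$$
\|\bu_{k+1}-M\|^2\le C\eta^4+C\eta^3\le\eta^2.
$$
Inserting the pointwise bounds $|\bu_l-M|\le C\eta$, $l\le k+1$, in \eqref{duh} gives
$$
\bv_{k+1}\ge\tfrac13q^{k+1}+(1-q^{k+1})M-C\eta\ge\tfrac14.
$$
This proves \eqref{ind} up to level $k_1$. Since $q^{k_1}\to e^{-T_1}$ as $n\to\infty$, \eqref{T} also gives $\bv_{k_1}\ge\overline M+c$.

\emph{Step 5. The empty nodes.} For a node of type (c) with $0\le u\le\frac12$, we have $\overline M<v<\bv_{k_1}(j)$. It receives no inflow, so $\dot u\le(1-\kappa\overline M)u$, and $1-\kappa\overline M<0$ by \eqref{M}. Thus $[0,\frac12]$ is admissible and $\bu_{k_1}'=0$.

For $k\ge k_1$, the parents of $(k+1,j)$ have density zero by induction, so $\dot u\le(1-\Lambda)u$. By Step 3 the only bounded nonnegative entire solution is $u=0$. This completes the proof of \eqref{ind}, and gives $\bv_{k_2}\le q^{k_2-k_1}B<w_0/4$.

Let $Z$ consist of the nodes $(k,j)'$ with $k\ge k_1$, and let $S=(k_2,0)$. The only edges leaving $Z$ join $(k_1,j)'$ to $(k_1,j)$. Hence \eqref{Z1} and \eqref{Z2} hold.
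\end{proof}

\section{A planar reversible network without ground}

A network is \emph{reversible} if there are masses $m_i>0$ such that the \emph{conductances} $c_{ij}=m_ir_{ij}$ are symmetric. The networks that arise from our domains are reversible and have no grounded node, and for $N=2$ they are planar.

\begin{prop}\label{closed}
There are a reversible network with no grounded node and with a connected planar graph, nodes $S,Y$, a state $p$, and $\sigma,c_0>0$ with the following property. Every $\sigma$-solution on $[0,\infty)$ with $|u(0)-p|\le\sigma$ satisfies, for all $t\ge0$,
\begin{equation}\label{robust}
u_S(t)\le\underline M/2,\qquad u_Y(t)\ge\overline M+c_0,\qquad\max_{0\le s\le1}|u(t+s)-u(t)|\ge c_0.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. Unfolding the rear part into a tree.} Start from the network of Lemma \ref{ring}. Consider all sequences $(S=i_0,i_1,\dots,i_l)$ of rear nodes in which each term is a parent of the preceding one. Regard such a sequence as a copy of $i_l$. Its parents are its extensions by one term, and also $G$ if $G$ is a parent of $i_l$. The rates are those of $i_l$. These copies form a tree with root $S$.

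Discard the old rear part and add the copies to the front part, longest sequences first, each with the interval of its original. All rear nodes are determined. It follows by induction that these intervals are admissible and that, over any solution in the attractor of the front part, each copy has the same density and potential as its original.

Let $I$, $F^0$, $v^0$ and $\A$ denote the node set, vector field, potential map and attractor of this network. Let $Z$ now denote the set of all copies of nodes of $Z$, and $Y$ one copy of $Y$. Then \eqref{Z1}, \eqref{Z2} and $u_Y>\overline M$ hold on $\A$. By \eqref{zeta}, $\A$ contains no equilibrium. In the rest of the proof, $c$ and $C$ depend only on this network. We choose $\delta$ small, $\tau$ small, $L$ large and $\sigma$ small, in this order.

\emph{Step 2. Masses and chains.} Assign ranks $1,2,\dots$ first to the four reservoirs of the oscillator, then to nodes $1$ and $2$, which share a rank, and then to the other nodes in the order of their addition. Put $m_i=\tau^{\operatorname{rank}(i)}$. Whenever $j\in I$ is a parent of $i$ of smaller rank, introduce the reverse rate $r_{ji}=m_ir_{ij}/m_j\le C\tau$. The network is now reversible.

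For each grounded node $i$, with rate $g_i$ to the ground, delete that rate. In its place insert a chain of new nodes $(1),\dots,(L)$ leading from $(0):=S$ to $(L+1):=i$. Put
$$
\theta=\frac{\kappa w_0}4,\qquad c_*=\frac{m_ig_i}{(1+\theta)^L-1},\qquad m_{(l)}=c_*\theta(1+\theta)^{l-1}\quad(1\le l\le L),
$$
so that $\sum_lm_{(l)}=m_ig_i$. Give the first edge of the chain the conductance $c_*$, and the other edges the conductance $L^2$. Let $F$ be the resulting vector field.

The graph is connected, and it is planar for the following reason. A tree together with one extra vertex, joined to any of its vertices, is planar. Apply this to the rear tree with the extra vertex $G$, including an edge $SG$. Apply it also to the front tree with the extra vertex $S$, joined to all formerly grounded nodes, among them $G$. These two planar graphs share only the edge $SG$ and its endpoints, so their union is planar. Our graph is a subdivision of this union.

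\emph{Step 3. An empty chain acts as the ground.} Call a state $u$ \emph{controlled} if its restriction $u_I$ is within $\delta$ of $\A$ and all chain densities are at most $1/L$. In such a state all potentials are bounded by $C$. In a given chain put
$$
Q_0=c_*(v_{(1)}-v_S),\qquad Q_l=L^2(v_{(l+1)}-v_{(l)})\quad(1\le l\le L).
$$
Equation \eqref{V} says that
\begin{equation}\label{Q}
Q_l-Q_{l-1}=m_{(l)}(v_{(l)}-u_{(l)}).
\end{equation}
Hence $|Q_l|\le C$, and $v_{(l)}=v_i+O(1/L)$ for $l\ge1$. As $L\to\infty$ with $\tau$ fixed, we get $Q_0\to0$ and $Q_L=m_ig_iv_i+o(1)$, uniformly over controlled states.

The chain therefore contributes $o(1)$ to the equations of $S$. At node $i$ it contributes $-g_iv_i+o(1)$ to \eqref{V} and $-\kappa g_iv_iu_i+o(1)$ to \eqref{U}. Up to $o(1)$, these are the deleted ground terms. The reverse rates contribute $O(\tau)$. So for large $L$, in all controlled states,
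\begin{equation}\label{pert}
|v_I-v^0(u_I)|+|F_I(u)-F^0(u_I)|\le C\tau.
\end{equation}

In particular $v_{(1)}-v_S\ge w_0/2$ and $v_{(l)}-u_{(l)}\ge w_0/2$. By \eqref{Q}, all $Q_l$ are positive, and
$$
Q_{l-1}\ge\frac{w_0}2\,c_*(1+\theta)^{l-1}=\frac2\kappa\,m_{(l)}.
$$
Thus $S$ receives no inflow from the chains. The node $(l)$ receives inflow only from $(l-1)$, at a rate $\Lambda_{(l)}\ge2$.

\emph{Step 4. The chains stay almost empty.} Let $p$ be a point of $\A$, extended by zero on the chains. Let $u$ be a $\sigma$-solution with $|u(0)-p|\le\sigma$, and suppose that it is controlled on $[0,T]$. By \eqref{pert}, $u_I$ is a $(C\tau+\sigma)$-solution for $F^0$. By Lemma \ref{track}, it is within $\delta/2$ of a solution in $\A$ on every subinterval of length at most $1$.

The inequalities in \eqref{Z1} are strict on the compact set $\A$, so they persist. Hence the nodes of $Z$ receive no inflow at all from outside $Z$. Put $U_i=\max_{[0,T]}u_i$ and $U=\max_{i\in Z}U_i$. For $i\in Z$,
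$$
\dot u_i\le(1-\kappa v_i-\Lambda_i)u_i+C\sum_{\substack{j\in Z\\\operatorname{rank}(j)<\operatorname{rank}(i)}}U_j+C\tau U+\sigma.
$$
By \eqref{Z2} and \eqref{pert}, $\int_s^t(1-\kappa v_i-\Lambda_i)\le C-c(t-s)$ for $0\le s\le t\le T$. Variation of constants and induction on the rank give $U\le C(\sigma+\tau U)$. Since $\tau$ is small, $U\le C\sigma$.

On a chain, $\dot u_{(l)}\le\Lambda_{(l)}(u_{(l-1)}-u_{(l)})+u_{(l)}+\sigma$ with $\Lambda_{(l)}\ge2$. Therefore
$$
\max_{[0,T]}u_{(l)}\le2\max_{[0,T]}u_{(l-1)}+\sigma.
$$
All chain densities are thus at most $C2^L\sigma$, which is less than $1/(2L)$ for small $\sigma$. Both conditions defining a controlled state have improved by a factor of two, so $u$ is controlled for all $t\ge0$.

Finally, by compactness, $u_Y-\overline M$ and $\max_{0\le s\le1}|u(t+s)-u(t)|$ have positive lower bounds along solutions in $\A$. For small $\delta$ this gives \eqref{robust}.
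\end{proof}

\section{Non-uniqueness of strictly positive entire solutions and the sharp threshold}

Fix the network of Proposition \ref{closed}. By F\'ary's theorem \cite{Fa}, a simple planar graph can be drawn in the plane with straight edges that meet only at common endpoints. Draw our graph in this way in $\R^2\subset\R^N$. Let $B_i$ be the ball of volume $m_i$ centered at vertex $i$. After dilating the drawing, the closed balls are disjoint and meet only their own edges.

For an edge $ij$, let $\ell_{ij}$ be the length of its part outside the balls. Let $s$ be the affine coordinate along the edge with $s=0$ where it leaves $B_i$ and $s=1$ where it enters $B_j$. Surround the edge by a circular cylinder $\mathcal C_{ij}$ whose cross-section has measure $\ep c_{ij}\ell_{ij}$. Its part $\{0<s<1\}$ is the \emph{channel}. Let $\Sigma_\ep$ be the union of all balls and cylinders. Since $\Sigma_\ep$ is connected and its boundary has measure zero, there is a smooth domain $D_\ep$ with
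$$
\Sigma_\ep\subset D_\ep,\qquad|D_\ep\setminus\Sigma_\ep|\le\ep^4.
$$

Fix a small $\ep_0$. On $\Sigma_{\ep_0}$, let $\varphi_i$ equal $1$ on $B_i$, $\min\{1,(1-s)_+\}$ on each $\mathcal C_{ij}$, and $0$ elsewhere. Extend it to a Lipschitz function $\R^N\to[0,1]$. For $\ep<\ep_0$ put
$$
[u]_i=\frac1{m_i}\int_{D_\ep}u\varphi_i.
$$
This differs from the mean $\bar u_i$ of $u$ over $B_i$ by $o(1)\|u\|_{L^2}$ as $\ep\to0$.

Let $F^d$ be the vector field obtained from \eqref{U} on replacing $\kappa z_+$ by
$$
\Phi(z)=\frac{\kappa z}{1-e^{-\kappa z/d}},\qquad\Phi(0)=d.
$$
Note that $0\le\Phi(z)-\kappa z_+\le d$ and $\Phi(z)-\Phi(-z)=\kappa z$.

\begin{lem}\label{limit}
Fix $d,L_0>0$. Uniformly over nonnegative solutions of \eqref{Pe} on $D_\ep$ with $\int u(\cdot,0)^2\le L_0$,
$$
\max_{0\le t\le1}\Big|[u](t)-[u](0)-\int_0^tF^d([u])\Big|\to0\qquad\text{as }\ep\to0.
$$
\end{lem}

\begin{proof}
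Take any sequence of such solutions with $\ep\to0$. It suffices to show that a subsequence of $[u]$ converges uniformly to a solution of $\dot U=F^d(U)$.

\emph{Step 1. Energy bounds.} Write $\mathcal E(w)=\ep^{-1}\int_{D_\ep}|\nabla w|^2$. Since $v\ge0$ and $\kappa\le1$,
\begin{equation}\label{energy}
\frac12\frac{\mathrm d}{\mathrm dt}\int u^2+d\,\mathcal E(u)=\frac\kappa2\int u^2(u-v)+\int(u^2-u^3)\le\int u^2-\frac12\int u^3.
\end{equation}
Also $\int v^2+\mathcal E(v)\le\int u^2$. Hence
\begin{equation}\label{bounds}
\sup_{0\le t\le1}\Big(\int(u^2+v^2)+\mathcal E(v)\Big)+\int_0^1\Big(\mathcal E(u)+\int u^3\Big)dt\le C.
\end{equation}

\emph{Step 2. The channels.} Fix an edge $ij$, and let $\hat w(s)$ be the mean of $w$ over the cross-section of $\mathcal C_{ij}$ at $s$. Clearly $\int|\hat w_s|^2ds\le C\mathcal E(w)$. Moreover,
\begin{equation}\label{poinc}
\int_{B_i}|w-\bar w_i|^2+\frac1\ep\int_{\mathcal C_{ij}}|w-\hat w|^2+|\hat w(0)-\bar w_i|^2+|\hat w(1)-\bar w_j|^2\le o(1)\,\mathcal E(w).
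\end{equation}
For the first two terms this is Poincar\'e's inequality on the ball and on the cross-sections. For the third, fix a small $h>0$ and an exponent $r>2$ with $H^1(B_i)\subset L^r(B_i)$. For small $\ep$, the piece $\{-2h<s<-h\}$ of the cylinder lies in $B_i$. By the H\"older and Sobolev--Poincar\'e inequalities, the mean of $|w-\bar w_i|^2$ on this piece is at most $C_h\ep^{1-2/r}\mathcal E(w)$. The mean of $w$ on the piece differs from $\hat w(0)$ by at most $C(h\mathcal E(w))^{1/2}$. Let $\ep\to0$ and then $h\to0$. The fourth term is treated in the same way.

It follows that $\hat u$ is bounded in $L^2_tH^1_s$ and $\hat v$ in $L^\infty_tH^1_s$.

\emph{Step 3. Test functions.} We test \eqref{Pe} with the $\varphi_i$. We also use fixed bounded Lipschitz functions that equal $\psi(s)$, $\psi\in C_c^\infty(0,1)$, on one channel and vanish on the rest of $\Sigma_{\ep_0}$. The set $D_\ep\setminus\Sigma_\ep$ is negligible in the flux terms, because
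$$
\frac1\ep\int_{D_\ep\setminus\Sigma_\ep}\big(|\nabla u|+|\nabla v|+u|\nabla v|\big)
\le\ep^{3/2}\big(\mathcal E(u)^{1/2}+\mathcal E(v)^{1/2}\big)+\ep^{1/6}\|u\|_{L^3}\mathcal E(v)^{1/2},
$$
which tends to $0$ in $L^2_t$. On a channel where the test function is $\psi(s)$, \eqref{poinc} gives
\begin{equation}\label{flux}
\begin{aligned}
\frac1\ep\int\nabla v\cdot\nabla\psi&=c_{ij}\int_0^1\hat v_s\psi'\,ds,\\
\frac1\ep\int(d\nabla u-\kappa u\nabla v)\cdot\nabla\psi&=c_{ij}\int_0^1(d\hat u_s-\kappa\hat u\hat v_s)\psi'\,ds+o(1)\quad\text{in }L^2_t.
\end{aligned}
\end{equation}
In particular, $[u]$ is bounded in $H^1(0,1)$. Along a subsequence, $[u]\to U$ uniformly, and $\hat u\rightharpoonup\hat U$ in $L^2_tH^1_s$ on each channel. By \eqref{poinc}, $\hat U(0)=U_i$, $\hat U(1)=U_j$, and $u\to U_i$ in $L^2(B_i\times(0,1))$. By \eqref{bounds}, the integrals of $u$ and $v$ outside the balls tend to $0$ for each $t$, and the integral of $u^2$ there tends to $0$ in $L^1_t$.

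\emph{Step 4. The limit.} Fix $t$. By the second equation of \eqref{Pe} and \eqref{flux}, every weak limit of $\hat v$ is affine in $s$. Its end values are limits $V_i,V_j$ of $\bar v_i,\bar v_j$, and testing with $\varphi_i$ shows that $V$ solves \eqref{V} with densities $U(t)$. This identifies the limit. By dominated convergence, $\hat v\to V_i+s(V_j-V_i)$ in $L^2_t(C[0,1])$.

After an integration by parts in $s$, we can therefore pass to the weak limit in $\int\hat u\hat v_s\psi'\,ds$. Test the first equation of \eqref{Pe} with products of $\psi\in C_c^\infty(0,1)$ and smooth compactly supported functions of $t$. The time derivative and the reaction term disappear in the limit. Hence
$$
\mathcal F_{ij}=d\hat U_s-\kappa(V_j-V_i)\hat U
$$
does not depend on $s$. Solving this ODE with the end values $U_i,U_j$ gives
$$
\mathcal F_{ij}=\Phi(V_i-V_j)U_j-\Phi(V_j-V_i)U_i=\Phi(V_i-V_j)(U_j-U_i)+\kappa(V_i-V_j)U_i.
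$$
Testing with $\varphi_i$ gives $m_i\dot U_i=\sum_jc_{ij}\mathcal F_{ij}+m_iU_i(1-U_i)$. By \eqref{V}, this is $\dot U=F^d(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $p,\sigma,c_0$ be given by Proposition \ref{closed}, and put $L_0=1+\sum_im_i(p_i^2+4)$. For small $\ep$ we have $L_0>4|D_\ep|$. By \eqref{energy} and H\"older's inequality, the bound $\int u^2\le L_0$ is then preserved in time. It confines $[u]$ to a cube that does not depend on $d$ or $\ep$. Choose $d_0$ so that $|F^d-F|\le\sigma/2$ on this cube for $d\le d_0$. Put $a_0=\lambda/d_0$, and fix $a\ge a_0$, that is, $d\le d_0$.

Let $\mathcal U$ be the set of strictly positive $u_0\in C(\overline{D_\ep})$ with
$$
\int u_0^2<L_0,\qquad|[u_0]-p|<\sigma/2.
$$
This set is open. It is nonempty because it contains all strictly positive continuous functions close enough in $L^2$ to $\sum_ip_i\mathbf 1_{B_i}$.

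Let $h>0$ be small. Choose $\ep$ so that the error in Lemma \ref{limit} is at most $h^2$, and so that $|[u]_i-\bar u_i|\le h$ whenever $\int u^2\le L_0$. For a solution starting in $\mathcal U$, the lemma applies from every initial time. Thus $w(t)=h^{-1}\int_t^{t+h}[u]$ satisfies
$$
|w-[u]|\le Ch,\qquad|\dot w-F(w)|\le\sigma/2+Ch\qquad(t\ge0),
$$
with $C$ independent of $h$ and $\ep$. For small $h$, $w$ is a $\sigma$-solution starting within $\sigma$ of $p$, so it satisfies \eqref{robust}. The means $\bar u_i$ are within $Ch$ of $w_i$. This gives \eqref{concl} on $\Omega=\sqrt{\ep/\lambda}\,D_\ep$.

(ii) By Theorem \ref{known} and parabolic regularity, a solution from (i) has a nonempty compact invariant $\omega$-limit set in $C(\overline\Omega)$. Each entire solution in this set inherits \eqref{concl} for all $t\in\R$. It is therefore nonzero at every time, and positive by the strong maximum principle and Hopf's lemma. Compactness gives a uniform positive lower bound. The solution is not stationary, so it has uncountably many distinct time translates.
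\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $\chi\mu\le b<2\chi\mu$, then (b) and (c) fail by Theorem \ref{main}. If $b<\chi\mu$, take any domain and choose $k$ with $\chi\mu\sigma_k>b(\sigma_k+\lambda)$. For large $a$ the eigenvalue \eqref{eig} is positive, so (b) fails by the principle of linearized instability.

It remains to prove (b) and (c) when $b\ge2\chi\mu$. We refine the comparison argument of \cite{TW} so that it includes the endpoint. Consider \eqref{Pe} with $\ep=1$ and $\kappa\le\frac12$. The Neumann Green function of $1-\Delta$ on $D$ has integral one and a positive lower bound. Hence there is $\gamma\in(0,1)$, depending only on $D$, such that
$$
\max v-\min v\le(1-\gamma)(\max u-\min u).
$$
By the strong maximum principle we may assume that $u_0>0$. Put $\ell(t)=\ln(\max u/\min u)$. Evaluating the equation at the extrema of $u$ gives, for almost every $t$,
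\begin{equation}\label{ell}
\dot\ell\le\big(\kappa(1-\gamma)-(1-\kappa)\big)(\max u-\min u)\le-\frac\gamma2(\min u)\,\ell.
\end{equation}
The mean $m(t)$ of $u$ satisfies $m(1-e^\ell m)\le\dot m\le m(1-m)$. Since $\ell$ does not increase,
$$
\min u\ge e^{-\ell(0)}\min\{m(0),e^{-\ell(0)}\}.
$$
Thus $\ell\to0$ exponentially and $m\to1$, uniformly over initial functions lying between two given positive constants. The same inequalities give Lyapunov stability, and (b) follows. Applying the uniform convergence to a strictly positive entire solution, from initial times tending to $-\infty$, gives (c).
\end{proof}

\begin{rk}\label{last}
The argument based on \eqref{ell} works, with a different constant, whenever $\kappa<1/(2-\gamma)$. So on each fixed domain the constant state is globally asymptotically stable for all $a>0$ if $b>(2-\gamma)\chi\mu$, where $\gamma=\gamma(\Omega,\lambda)>0$. Theorem \ref{main} shows that no such gain is uniform over domains.
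\end{rk}

\end{document}
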